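\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Sb}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}
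\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Well-posedness of activated Euler fluid flows]{On the dissipation needed for the well-posedness of three-dimensional activated Euler fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unsteady three-dimensional flows of incompressible fluids that are inviscid while the strain rate stays below a given threshold. Bul\'i\v cek and M\'alek proved that the periodic problem is well-posed if the initial strain rate is below the threshold and the stress becomes infinite at a finite strain rate. We show that polynomial growth suffices, and we identify the critical exponent. For every smooth bounded container with no-slip walls and every $r>11/5$, we give an explicit response whose dissipation grows like the $r$-th power of the strain rate and for which every initial velocity of finite energy generates a unique global weak solution. This solution depends on the data in a locally Lipschitz manner, and at positive times its strain rate and stress are bounded up to the wall. For $r=11/5$, existence and uniqueness hold for all data with bounded strain rate. For $6/5<r<11/5$, no monotone response has a solution map that is uniformly continuous on bounded subsets of $L^2$.
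\end{abstract}
\keywords{Euler fluid, activated Euler fluid, weak solution, uniqueness, no-slip boundary condition, bounded strain rate}
\maketitle

\section{Introduction}\label{sec:1}

\subsection{Statement of the problem and main result}
Hadamard's notion of well-posedness asks for a solution that exists for all times, is unique, and depends stably on the initial state. For an incompressible fluid, the natural states are the velocities of finite kinetic energy, and the natural solutions are the weak solutions of
\begin{equation}\label{eq}
\di\bv=0,\qquad \partial_t\bv+\di(\bv\otimes\bv)-\di\Sb(\D\bv)=-\nabla p
\end{equation}
that satisfy the energy inequality. Here $\D\bv=\frac12(\nabla\bv+(\nabla\bv)^{\mathrm T})$ is the strain rate, and the function $\Sb$ describes the response of the fluid. The Navier--Stokes fluid has $\Sb=2\nu\D$, and the Euler fluid has $\Sb=0$.

The search for well-posed three-dimensional models began with Ladyzhenskaya \cite{La}. For
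\begin{equation}\label{lad}
\Sb(\D)=2\nu\D+2\tilde\nu|\D|^{r-2}\D,\qquad \nu,\tilde\nu>0,
\end{equation}
weak solutions exist if $r\ge11/5$ and are unique if $r\ge5/2$, see also \cite{Li}. For more regular data, uniqueness holds down to $r=11/5$, see \cite{MNRR,BKP}. This remains true if the second term in \eqref{lad} is switched on only at large strain rates \cite{BMM}. These uniqueness proofs absorb the convective term into the Newtonian dissipation, so they need $\nu>0$.

An \emph{activated Euler fluid} has no such dissipation: $\Sb(\D)=0$ for $|\D|\le m$, where $m>0$ may be as large as one wishes. These fluids were introduced by Blechta, M\'alek and Rajagopal \cite{BMR}, who constructed weak solutions for responses of polynomial growth. The simplest one is
\begin{equation}\label{newt}
\Sb(\D)=2\nu\,(|\D|-m)_+\frac{\D}{|\D|}.
\end{equation}
Uniqueness for these models is recorded as an open problem by Bul\'i\v cek and M\'alek \cite{BM}. They obtain well-posedness for a different response, in which the stress tends to infinity as $|\D|$ approaches a finite value. The bound on $\D\bv$ that gives uniqueness is then imposed by the constitutive equation. Their theorem concerns periodic flows with $\|\D\bv_0\|_\infty<m$, and it does not provide a bounded stress.

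We ask how much dissipation has to be activated if no bound on $\D\bv$ is imposed. The answer is that \emph{the critical growth is given by Ladyzhenskaya's exponent $11/5$, and no Newtonian viscosity is needed}. Our model example is
\begin{equation}\label{poly}
\Sb(\D)=2\nu\sum_{k=0}^\infty b^{k(r-2)}\,(|\D|-b^km)_+\frac{\D}{|\D|},
\end{equation}
where $\nu,m>0$ are arbitrary and $b$ is a large constant. The graph of $|\Sb|$ against $|\D|$ is a convex polygon. It vanishes on $[0,m]$ and is comparable to $|\D|^{r-1}$ for $|\D|\ge2m$. We prove that for $r>11/5$ this fluid is well-posed in the whole energy space, in bounded containers with no-slip walls. We also prove that \eqref{newt} has a unique global solution for data with bounded strain rate if the viscosity $\nu$ after activation is large enough.

We make three remarks before giving the precise statements. First, the activation cannot be avoided by enlarging $m$. According to recent work, smooth Euler flows can blow up in finite time; see \cite{ABC} and the references there.

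Second, the bound on $\D\bv$ now has to be proved. The gradient estimates for the $r$-Laplace system are not known to extend to the symmetric gradient, see \cite{BK}. We use a different mechanism: an interval of strain rates on which the response is nearly Newtonian is a \emph{barrier} for $|\D\bv|$. Suppose that the averages of $\D\bv$ over shrinking cylinders enter this interval. From that scale on the equation is nearly linear, so the oscillations of $\D\bv$ are summable and the averages cannot cross the interval. This is modelled on the linearization at infinity of Chipot and Evans \cite{CE}; see \cite{FuS} for steady Bingham flows and \cite{Bo} for parabolic systems without pressure. Our response need not be regular at infinity, and the estimate has to hold at a no-slip wall, where purely local gradient estimates fail even for the Stokes system \cite{Ka}.

Third, a solution with rough data starts above every barrier. We show that it falls below each sufficiently high barrier in a finite time, and that these times are short enough to give $\D\bv\in L^1(0,T;L^\infty)$ when $r>11/5$.

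\section{Formulation of the problem and of the main result}\label{sec:2}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. We consider \eqref{eq} in $(0,T)\times\Omega$ together with
\begin{equation}\label{bc}
\bv=0\ \text{ on }(0,T)\times\partial\Omega,\qquad \bv(0,\cdot)=\bv_0\ \text{ in }\Omega.
\end{equation}
By a \emph{response of index} $r>6/5$ we mean a continuous map $\Sb:\R^{3\times3}_{sym}\to\R^{3\times3}_{sym}$ with $\Sb(0)=0$ such that, for some $c_0,c_1>0$ and all $\D,\B$,
\begin{equation}\label{growth}
(\Sb(\D)-\Sb(\B))\cdot(\D-\B)\ge0,\qquad \Sb(\D)\cdot\D\ge c_0|\D|^r-c_1,\qquad|\Sb(\D)|\le c_1(1+|\D|)^{r-1}.
\end{equation}
In short, the main result reads as follows.

\begin{center}\fbox{\parbox{0.85\linewidth}{\emph{Let $m,\nu>0$ and $r>11/5$, and let $b\ge b_0(\Omega)$. Then \eqref{eq}, \eqref{poly}, \eqref{bc} has a unique global weak solution for every initial velocity of finite energy, and the solution map is Lipschitz continuous on bounded subsets of $L^2$. No response of index $r<11/5$ has this property.}}}\end{center}

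Let $L^p_{div}$ and $V_p$ be the closures of the smooth, compactly supported, divergence-free fields in $L^p(\Omega)$ and $W^{1,p}(\Omega)$, and set $H=L^2_{div}$. We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for Lebesgue and Sobolev norms, and $(\cdot,\cdot)$ for the integral of a scalar product over $\Omega$. The symbol $[\cdot]_\beta$ denotes the spatial H\"older seminorm if $\beta>0$ and the supremum norm if $\beta=0$. A constant \emph{depends only on the shape of $\Omega$} if it is the same for all dilations of $\Omega$.

\begin{df}
Let $\bv_0\in H$. A weak solution on $(0,T)$ is a function $\bv\in C_{weak}([0,T];H)\cap L^r(0,T;V_r)$ with $\bv(0)=\bv_0$ that satisfies \eqref{eq} when tested with smooth, compactly supported, divergence-free fields, and for which
\begin{equation}\label{ei}
\frac12\|\bv(t)\|_2^2+\int_0^t(\Sb(\D\bv),\D\bv)\le\frac12\|\bv_0\|_2^2\qquad\text{for all }t\in[0,T].
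\end{equation}
\end{df}

If $r\ge11/5$, a global weak solution exists by the classical monotone operator method \cite{La,Li}. If $r\ge11/5$ or $\D\bv$ is bounded, then $\bv$ is an admissible test function. In these cases $\bv\in C([0,T];H)$ and \eqref{ei} is an equality.

In what follows, $\eps\in(0,1/32]$ is a constant that depends only on the shape of $\Omega$. It is fixed in Lemma~\ref{point}.

\begin{df}
A pair of positive numbers $(g,\mu)$ is a Newtonian window of $\Sb$ if
\begin{equation}\label{win}
|\Sb(\D)-\Sb(\B)-2\mu(\D-\B)|\le\eps\mu|\D-\B|\qquad\text{whenever }|\D|\le2g\text{ and }g\le|\B|\le2g.
\end{equation}
\end{df}

Condition \eqref{win} says nothing about $\Sb$ for $|\D|>2g$, and it allows $\Sb$ to vanish near the origin.

\begin{thm}\label{main}
Let $\Sb$ be a response of index $r$.
\begin{enumerate}
\item[(i)] Let $r>11/5$, and let $\Sb$ have Newtonian windows $(g_k,\mu_k)$, $k\ge0$, with $2\le g_{k+1}/g_k\le b$ for some $b<\infty$. Then for every $\bv_0\in H$ there is exactly one global weak solution $\bv$. If $\|\bv_0\|_2\le K$, then for all $t>0$ and every weak solution $\bu$,
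\begin{equation}\label{smooth}
\|\D\bv(t)\|_\infty\le C\bigl(1+t^{-\frac5{5r-6}}\bigr),\qquad\|\bu(t)-\bv(t)\|_2\le e^{C(1+t)}\|\bu(0)-\bv_0\|_2,
\end{equation}
where $C=C(K,\Omega,\Sb)$.
\item[(ii)] Let $r\ge11/5$, and let $\Sb$ have Newtonian windows with arbitrarily large $g$. If $\bv_0\in V_2$ and $\D\bv_0\in L^\infty(\Omega)$, then the weak solution is unique, and $\D\bv\in L^\infty((0,T)\times\Omega)$ for all $T>0$.
\item[(iii)] Let $r<11/5$ and $K,\eta>0$. Then there are a time $t_*\le\eta$ and smooth, compactly supported $\bv_0^\pm\in H$ with $\|\bv_0^\pm\|_2\le K$ and $\|\bv_0^+-\bv_0^-\|_2\le\eta$, such that any weak solutions with these data satisfy $\|\bv^+(t_*)-\bv^-(t_*)\|_2\ge K$.
\end{enumerate}
\end{thm}

The barrier property holds for a single window and for any index.

\begin{thm}\label{barrier}
Let a response $\Sb$ have a Newtonian window $(g,\mu)$, and let $\bv_0\in V_2$ satisfy $\|\D\bv_0\|_\infty\le\eps g$. Then on some interval $(0,T)$ there is exactly one weak solution, and it satisfies $|\D\bv|\le2g$. One can take $T=\infty$ if
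\begin{equation}\label{large}
\mu^5\ge C_*\,g\,\|\bv_0\|_2^4,
\end{equation}
where $C_*$ depends only on the shape of $\Omega$.
\end{thm}

\begin{cor}\label{cor}
Let $m,\nu>0$.
\begin{enumerate}
\item[(a)] If $b\ge16/\eps$, then the response \eqref{poly} satisfies the assumptions of Theorem~\ref{main}(i) for every $r>11/5$, and those of Theorem~\ref{main}(ii) for every $r\ge11/5$.
\item[(b)] Let $\Sb$ be given by \eqref{newt}, let $\bv_0\in V_2$, and assume that $M:=m+\|\D\bv_0\|_\infty<\infty$. Then on some time interval there is a unique weak solution, and $|\D\bv|\le CM$. This holds for all times if $\nu^5\ge CM\|\bv_0\|_2^4$. In particular, if $\nu\ge Cm(\diam\Omega)^2$, it holds for all times and all data with $\|\D\bv_0\|_\infty\le m$. The constants $C$ depend only on the shape of $\Omega$.
\end{enumerate}
\end{cor}

The proof is organized as follows. Section~\ref{sec:3} reduces uniqueness and stability to a bound on $\D\bv$, and proves Theorem~\ref{main}(iii). Section~\ref{sec:4} contains an oscillation estimate for the Stokes system that is valid up to the wall. In Section~\ref{sec:5} we truncate the response above a window and prove Theorem~\ref{barrier} and the rest of Theorem~\ref{main}. Corollary~\ref{cor} is verified in the Appendix.

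\section{Proof of uniqueness, and loss of stability for $r<11/5$}\label{sec:3}

\subsection{Relative energy}

\begin{lemma}\label{rel}
Let $\bu$ be a weak solution. Let $\bU\in C([0,T];H)\cap L^2(0,T;V_2)$ have a bounded strain rate and satisfy $\partial_t\bU+\di(\bU\otimes\bU)-\di\G=\bff$ against divergence-free test functions, where $\bff$ and the symmetric tensor $\G$ are bounded. Then $y=\|\bu-\bU\|_2$ satisfies
\begin{equation}\label{relen}
\frac12y(t)^2+\int_0^t(\Sb(\D\bu)-\G,\D\bu-\D\bU)\le\frac12y(0)^2+\int_0^t\bigl(\|\D\bU\|_\infty y^2+\|\bff\|_2\,y\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Korn's inequality, $\bU\in L^\infty(0,T;V_p)$ for all $p<\infty$. Hence $\bU$ is bounded and $\partial_t\bU\in L^\infty(0,T;V_r^*)$. Since $r>6/5$, both $\bu\otimes\bu$ and $\Sb(\D\bu)$ are integrable to a power greater than one. Thus $\partial_t\bu\in L^{p'}(0,T;V_p^*)$ for large $p$. Mollification in time now gives
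\[
\frac{d}{dt}(\bu,\bU)=(\bu\otimes\bu,\D\bU)+(\bU\otimes\bU,\D\bu)-(\Sb(\D\bu),\D\bU)-(\G,\D\bu)+(\bff,\bu).
\]
The first two terms on the right add up to $((\bu-\bU)\otimes(\bu-\bU),\D\bU)$. We integrate in time and subtract the result from the sum of \eqref{ei} for $\bu$ and the energy equality for $\bU$.
\end{proof}

Let $\bv$ be a weak solution with bounded strain rate. We take $\bU=\bv$, $\G=\Sb(\D\bv)$ and $\bff=0$. Monotonicity and Gronwall's lemma yield
\begin{equation}\label{stab}
\|\bu(t)-\bv(t)\|_2\le\exp\Bigl(\int_0^t\|\D\bv\|_\infty\Bigr)\|\bu(0)-\bv(0)\|_2
\end{equation}
for every weak solution $\bu$. In particular, $\bv$ is the only weak solution with its initial value.

\subsection{Proof of Theorem \ref{main}(iii)}
We shift an oscillation by a weak drift, a device used for the Euler equations in \cite{HM}, and then concentrate the flow. We may assume that $0\in\Omega$.

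Fix $\chi\in C_c^\infty(B_1)$ with $\|\chi\|_2=K$, and a divergence-free $\ba\in C_c^\infty(B_2)$ with $\ba=\be_1$ in $B_1$. Choose $\alpha\in(0,1)$ with $\alpha\|\ba\|_2\le\min\{\eta/2,K/10\}$. For $N\ge1$ set
\[
\bU_\pm=\pm\alpha\ba+N^{-1}\curl\bigl(\chi\sin(N(x_1\mp\alpha t))\,\be_2\bigr).
\]
The second summand equals $\chi\cos(N(x_1\mp\alpha t))\be_3+O(N^{-1})$. Its phase is annihilated by $\partial_t\pm\alpha\partial_1$ and by $\partial_3$. Therefore $\bff_\pm:=\partial_t\bU_\pm+\di(\bU_\pm\otimes\bU_\pm)$ is bounded independently of $N$, while $|\nabla\bU_\pm|\le CN$. For $t_N=\pi/(2\alpha N)$ we obtain
\begin{equation}\label{inv}
\int_0^{t_N}\|\D\bU_\pm\|_\infty\le\frac C\alpha,\qquad\int_0^{t_N}\|\bff_\pm\|_2\le\frac C{\alpha N}.
\end{equation}
The difference $\bU_+-\bU_-$ equals $2\alpha\ba$ at time $0$ and $2\alpha\ba+2\chi\sin(Nx_1)\be_3+O(N^{-1})$ at time $t_N$. For large $N$, we therefore have $\|\bU_\pm(t)\|_2\le K$ and $\|\bU_+(t_N)-\bU_-(t_N)\|_2\ge\frac{11}{10}K$.

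Now let $\bU^\ell_\pm(t,x)=\ell^{-3/2}\bU_\pm(\ell^{-5/2}t,x/\ell)$, $t_*=\ell^{5/2}t_N$ and $\bv_0^\pm=\bU^\ell_\pm(0)$, where $\ell$ is small. This scaling preserves the $L^2$-norms and the two integrals in \eqref{inv}. Since $\Sb(0)=0$,
\[
\int_0^{t_*}\!\!\int_\Omega|\D\bU^\ell_\pm|^r+|\Sb(\D\bU_\pm^\ell)|^{r'}\le C(N,\alpha)\,\ell^{\frac{11-5r}2}\to0\qquad\text{as }\ell\to0.
\]
Let $\bv^\pm$ be weak solutions with data $\bv_0^\pm$, and apply \eqref{relen} with $\G=0$. By monotonicity, the integral on its left-hand side is at least $\int_0^t(\Sb(\D\bU^\ell_\pm),\D\bv^\pm-\D\bU^\ell_\pm)$. This tends to zero uniformly in $t\le t_*$, because \eqref{ei} bounds $\D\bv^\pm$ in $L^r$. As $y\le2K$, Gronwall's lemma gives
\[
\|\bv^\pm(t_*)-\bU_\pm^\ell(t_*)\|_2^2\le e^{C/\alpha}\Bigl(\frac C{\alpha N}+o(1)\Bigr)\qquad\text{as }\ell\to0,
\]
uniformly with respect to the choice of $\bv^\pm$. It remains to take first $N$ large and then $\ell$ small. \qed

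\section{The Stokes system with a bounded stress}\label{sec:4}

Let $\cP$ be the Helmholtz projection, which is bounded in $L^p$ and $W^{1,p}$ for $1<p<\infty$. Let $A=-\cP\Delta$ be the Stokes operator with the no-slip condition, and let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$. We use three known facts, valid for $1<p<\infty$.

\begin{enumerate}
\item[(A1)] \cite{FS} If $\lambda\in\Sigma\cup\{0\}$, $\bu\in W^{2,p}\cap W^{1,p}_0$ and $\pi\in W^{1,p}$, then
\[
|\lambda|\|\bu\|_p+\|\bu\|_{2,p}\le C\bigl(\|\lambda\bu-\Delta\bu+\nabla\pi\|_p+\|\nabla\di\bu\|_p+|\lambda|\|\di\bu\|_{-1,p}\bigr),
\]
where $\|h\|_{-1,p}=\sup\{|(h,\phi)|:\phi\in W^{1,p'}(\Omega),\ \|\nabla\phi\|_{p'}\le1\}$. The operator $\lambda+A$ is invertible in $L^p_{div}$, and $e^{-tA}$ is analytic and decays exponentially.
\item[(A2)] \cite{Gi} The domain of $A^{s/2}$ in $L^p_{div}$ is $V_p$ if $s=1$, and it is $H^{s,p}(\Omega)\cap L^p_{div}$ if $0<s<1/p$.
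\item[(A3)] \cite{GS} The map $\bff\mapsto A\int_{-\infty}^te^{-(t-\sigma)A}\bff(\sigma)\,d\sigma$ is bounded in $L^p(\R;L^p_{div})$.
\end{enumerate}

From now on $q=12$. By (A2) and duality, $A^{-1/2}\cP\di$ extends to a bounded operator on $L^q$. We can therefore define
\[
\cK(\tau)=\D\,e^{-\tau A}\cP\di,\qquad(\cT\G)(t)=\D\int_{-\infty}^te^{-(t-\sigma)A}\cP\di\G(\sigma)\,d\sigma.
\]
By (A3), $\cT$ is bounded in $L^q(\R\times\Omega)$. By exponential decay, it is also defined for bounded $\G$. It annihilates tensors that do not depend on $x$. Analyticity and the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
[\nabla\bu]_\beta\le C\|\bu\|_{2,q}^{\frac58+\frac\beta2}\|\bu\|_q^{\frac38-\frac\beta2},\qquad\beta\in\{0,\tfrac14\},
\end{equation}
give, for $n=0,1$ and $\tau>0$,
\begin{equation}\label{diag}
\tau^n[\partial_\tau^n\D e^{-\tau A}\bff]_\beta\le C\tau^{-\frac58-\frac\beta2}\|\bff\|_q,\qquad\tau^n[\partial_\tau^n\cK(\tau)\G]_\beta\le C\tau^{-\frac98-\frac\beta2}\|\G\|_q.
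\end{equation}

\subsection{The effect of a distant stress}
Fix $x_0\in\Omega$ and write $\Omega_R=\Omega\cap B_R(x_0)$. The next proof localizes (A1) in the manner of \cite{AGH}.

\begin{lemma}\label{off}
Let $\G\in L^q(\Omega)$ vanish in $\Omega_R$. Then, for $n=0,1$ and $\beta\in\{0,\frac14\}$,
\[
\tau^n[\partial_\tau^n\cK(\tau)\G]_{\beta;\Omega_{R/2}}\le Ck_\beta(\tau)\|\G\|_q,\qquad\text{where }k_\beta(\tau):=\tau^{-\frac98-\frac\beta2}\min\{1,\tau/R^2\}^{\frac38}.
\]
\end{lemma}

\begin{proof}
For $\tau\ge R^2$ this is \eqref{diag}, so let $\tau<R^2$. If $R>\diam\Omega$, then $\G=0$. By a covering argument we may thus assume that $R\le R_0(\Omega)$ is so small that $\Omega_R$ is star-shaped with respect to a ball of radius $R/8$. Poincar\'e's inequality and Bogovskii's solution of the divergence equation \cite[Lemma III.3.1]{Ga} are then available in $\Omega_R$ with uniform constants. By density, we may also assume that $\G$ is smooth and compactly supported.

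Let $\lambda\in\Sigma$ with $|\lambda|R^2\ge1$. Let $\bu=(\lambda+A)^{-1}\cP\di\G$, and let $\pi$ be the associated pressure with zero mean in $\Omega_R$. From $\|A^\theta(\lambda+A)^{-1}\|\le C|\lambda|^{\theta-1}$, $0\le\theta\le1$, we get
\begin{equation}\label{res}
\|\nabla\bu\|_q+|\lambda|^{\frac12}\|\bu\|_q+|\lambda|^{\frac78}\|A^{-\frac38}\bu\|_q\le C\|\G\|_q.
\end{equation}
Let $\bphi\in W^{1,q'}(\Omega)$ vanish outside $\Omega_R$; it need not vanish on $\partial\Omega$. H\"older's and Sobolev's inequalities give $\|\bphi\|_{q'}\le CR\|\bphi\|_{1,q'}$. Since $3/4<1/q'$, (A2) and interpolation yield $\|A^{3/8}\cP\bphi\|_{q'}\le CR^{1/4}\|\bphi\|_{1,q'}$. Consequently,
\begin{equation}\label{neg}
|\lambda|\,|(\bu,\bphi)|\le CN\|\bphi\|_{1,q'},\qquad\text{where }N:=(|\lambda|R^2)^{\frac18}\|\G\|_q.
\end{equation}
For $\bphi\in W_0^{1,q'}(\Omega_R)$ we have $(\pi,\di\bphi)=\lambda(\bu,\bphi)+(\nabla\bu,\nabla\bphi)$. By Bogovskii's theorem, $\|\pi\|_{L^q(\Omega_R)}\le CN$.

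Let $\zeta\in C_c^\infty(B_R(x_0))$ be a standard cut-off function equal to one in $B_{R/2}(x_0)$. Then
\[
(\lambda-\Delta)(\zeta\bu)+\nabla(\zeta\pi)=-2[\nabla\bu]\nabla\zeta-\bu\Delta\zeta+\pi\nabla\zeta,\qquad\di(\zeta\bu)=\bu\cdot\nabla\zeta.
\]
The right-hand side of the first equation and $\nabla(\bu\cdot\nabla\zeta)$ are bounded in $L^q$ by $CN/R$. The function $\bu\cdot\nabla\zeta$ has zero mean. Hence \eqref{neg} with $\bphi=(\phi-\bar\phi)\nabla\zeta$, where $\bar\phi$ is the mean of $\phi$ over $\Omega_R$, gives $|\lambda|\|\bu\cdot\nabla\zeta\|_{-1,q}\le CN/R$. By (A1),
\[
|\lambda|\|\zeta\bu\|_q+\|\zeta\bu\|_{2,q}\le CN/R=C|\lambda|^{\frac12}(|\lambda|R^2)^{-\frac38}\|\G\|_q.
\]
We represent $\bw=\tau^n\partial_\tau^ne^{-\tau A}\cP\di\G$ by the Cauchy integral over the boundary of $\Sigma\cap\{|\lambda|\ge1/\tau\}$, and obtain
\[
\|\zeta\bw\|_q+\tau\|\zeta\bw\|_{2,q}\le C\tau^{-\frac12}(\tau/R^2)^{\frac38}\|\G\|_q.
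\]
The assertion follows by applying \eqref{gn} to $\zeta\bw$.
\end{proof}

\subsection{Oscillation estimates}
Fix $z_0=(t_0,x_0)\in\R\times\Omega$. For $j\in\mathbb Z$ set
\[
Q_j=(t_0-4^{-j},t_0)\times\Omega_{2^{-j}},\qquad(\F)_j=\frac1{|Q_j|}\int_{Q_j}\F,\qquad\omega_j(\F)=\Bigl(\frac1{|Q_j|}\int_{Q_j}|\F-(\F)_j|^q\Bigr)^{\frac1q}.
\]
We have $|Q_j|\le C2^{-5j}$, and the reverse inequality holds when $2^{-j}\le\diam\Omega$. Moreover $|Q_j|\le C|Q_{j+1}|$, so that
\begin{equation}\label{means}
|(\F)_{j+1}-(\F)_j|\le C\omega_j(\F).
\end{equation}

\begin{lemma}\label{osc}
If $\G$ is bounded in $(-\infty,t_0)\times\Omega$, then
\begin{equation}\label{osc1}
\omega_j(\cT\G)\le C\sum_{i\le j}2^{-\frac{j-i}4}\omega_i(\G).
\end{equation}
In particular, for $J\le n$,
\begin{equation}\label{osc2}
\sum_{j=J}^n\omega_j(\cT\G)\le C\sup_{i\le J}\omega_i(\G)+C\sum_{i=J+1}^n\omega_i(\G).
\end{equation}
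\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that $(\G)_{j-1}=0$. We write
\[
\G=\G\chi_{Q_{j-1}}+\sum_{i\le j-2}\G_i,\qquad\G_i=\G\chi_{Q_i\setminus Q_{i+1}}.
\]
By exponential decay, $\cT$ may be applied term by term. The first term contributes at most $C\omega_{j-1}(\G)$, since $\cT$ is bounded in $L^q$.

Let $i\le j-2$, $R=2^{-i-1}$ and $(t,x)\in Q_{i+2}$. For each $\tau>0$, either $\G_i(t-\tau)$ vanishes in $\Omega_R$ or $\tau\ge\frac34R^2$. In both cases the estimate of Lemma~\ref{off} holds for $\cK(\tau)\G_i(t-\tau)$; in the second case it follows from \eqref{diag}. For a time increment $h>0$, the estimates with $n=0,1$ bound the increment of $\cK$ by $C\min\{1,h/\tau\}k_0(\tau)\le Ch^{1/8}k_{1/4}(\tau)$. Also $k_0(\tau)\le h^{1/8}k_{1/4}(\tau)$ for $\tau<h$. Now $k_{1/4}$ behaves like $\tau^{-7/8}$ at zero, and $\frac78q'<1$. Hence $\|k_{1/4}\|_{L^{q'}(0,\infty)}=CR^{-1/4-5/q}$. By H\"older's inequality in $\tau$, any two points of $Q_{i+2}$ satisfy
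\[
|\cT\G_i(t,x)-\cT\G_i(t',x')|\le C\Bigl(\frac{|x-x'|+|t-t'|^{1/2}}R\Bigr)^{\frac14}R^{-\frac5q}\|\G_i\|_{L^q(Q_i)}.
\]
Since $Q_j\subset Q_{i+2}$, this and \eqref{means} give $\omega_j(\cT\G_i)\le C2^{-(j-i)/4}\sum_{l=i}^{j-1}\omega_l(\G)$. Summation over $i$ proves \eqref{osc1}, and summation over $j$ proves \eqref{osc2}.
\end{proof}

The inequalities \eqref{diag}, Lemma~\ref{off} and the $L^q$-bound for $\cT$ are invariant under parabolic dilations. Their constants, and hence those in \eqref{means}--\eqref{osc2}, depend only on the shape of $\Omega$. The same is true in the next lemma, which handles the convective term.

\begin{lemma}\label{conv}
Let $\bu(t)\in V_2$ satisfy $\|\bu(t)\|_2\le\kappa$ and $|\D\bu|\le\Lambda$ for $t<t_0$, where $\Lambda\ge1$. Then
\[
\sum_{j\ge0}\omega_j(\cT(\bu\otimes\bu))\le C\Lambda^2\kappa^{\frac34}.
\]
\end{lemma}

\begin{proof}
Extend $\bu$ by zero. Korn's and Morrey's inequalities on balls of radius $L$ give
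\begin{equation}\label{km}
\|\bu\|_\infty+L^{\frac18}[\bu]_{\frac18}\le C(L^{-\frac32}\kappa+L\Lambda).
\end{equation}
With $L=\kappa^{2/5}$ we find $[\bu\otimes\bu]_{1/8}\le C\Lambda^2\kappa^{3/4}$. The tensor $\G=\bu\otimes\bu-(\bu\otimes\bu)(t,x_0)$ has the same image under $\cT$, and $\omega_i(\G)\le C\Lambda^2\kappa^{3/4}2^{-i/8}$ for all $i\in\mathbb Z$. Now apply \eqref{osc1}.
\end{proof}

\section{Truncated problems and their properties}\label{sec:5}

\subsection{Scaling and truncation}\label{5.1}
Let $(g,\mu)$ be a Newtonian window and let $\ell>0$. We measure length, time, velocity and stress in the units $\ell$, $\ell^2/\mu$, $g\ell$ and $\mu g$. Then $\Omega$ is replaced by a dilation of itself, $L^2$-norms of velocities are divided by $g\ell^{5/2}$, and space-time measures are multiplied by $\mu\ell^{-5}$. The window becomes $(1,1)$, and the equation becomes
\begin{equation}\label{scaled}
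\partial_t\bv+\Rey\,\di(\bv\otimes\bv)-\di\Sb(\D\bv)=-\nabla p,\qquad\Rey:=g\ell^2/\mu.
\end{equation}
We use these units up to the end of Subsection~\ref{5.4}.

Let $\Pi_\rho$ be the nearest-point projection onto $\{|\D|\le\rho\}$. Define
\[
\Gamma(\D)=\Sb(\Pi_2\D)-2\Pi_2\D,\qquad\tilde\Sb(\D)=2\D+\Gamma(\D).
\]
Thus $\tilde\Sb=\Sb$ for $|\D|\le2$. Since $\Pi_2$ is $1$-Lipschitz and $\Gamma(0)=0$, condition \eqref{win} gives
\begin{equation}\label{Gam}
|\Gamma(\D)-\Gamma(\B)|\le\eps|\D-\B|\quad\text{for all }\D\text{ and all }|\B|\ge1,\qquad|\Gamma|\le4\eps.
\end{equation}
It follows that
\begin{equation}\label{strong}
(\tilde\Sb(\D)-\tilde\Sb(\B))\cdot(\D-\B)\ge|\D-\B|^2\qquad\text{if }\max\{|\D|,|\B|\}\ge1\text{ or }|\D-\B|\ge\tfrac14.
\end{equation}
Hence $\tilde\Sb$ is continuous, monotone, coercive and of linear growth. By the theory of monotone operators \cite[Chapter 2]{Li}, for every bounded $\Hb$ and every initial value in $H$ the problem
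\begin{equation}\label{trunc}
\di\bw=0,\qquad\partial_t\bw-\di\tilde\Sb(\D\bw)=-\nabla p+\di\Hb
\end{equation}
has a unique solution in $C([0,T];H)\cap L^2(0,T;V_2)$. Equivalently, $\partial_t\bw+A\bw=\cP\di(\Gamma(\D\bw)+\Hb)$.

By \eqref{strong} and monotonicity along rays, $\Sb(\D)\cdot\D\ge\frac1{16}$ for $|\D|\ge\frac14$. So every weak solution of \eqref{scaled} satisfies
\begin{equation}\label{meas}
\bigl|\{(t,x):|\D\bv|>\tfrac14\}\bigr|\le8\|\bv(0)\|_2^2.
\end{equation}

\subsection{A pointwise bound on the strain rate}

\begin{lemma}\label{point}
There is $\eps\in(0,1/32]$, depending only on the shape of $\Omega$, with the following property. Let $\bw\in L^2(t_0-1,t_0;V_2)$. Assume that $\D\bw=\cT\G+\Y$ in $Q_0$, that $(\D\bw)_j\to\D\bw(z_0)$ as $j\to\infty$, and that
\begin{enumerate}
\item[(a)] $|\G|\le4\eps$ in $(-\infty,t_0)\times\Omega$, and $|\G-\Gamma(\B)|\le12\eps|\D\bw-\B|$ in $Q_0$ whenever $|\B|\ge1$;
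\item[(b)] $\sum_{j\ge0}\omega_j(\Y)\le\eps$;
\item[(c)] if $\diam\Omega\ge1$, then $|\D\bw|\le\frac12$ on at least half of $Q_0$.
\end{enumerate}
Then $|\D\bw(z_0)|\le\frac32$.
\end{lemma}

\begin{proof}
Write $\F=\D\bw$. By (a), (b) and \eqref{osc1}, $\omega_0(\F)\le C\eps$. If $\diam\Omega\ge1$, then (c) gives $|(\F)_0|\le\frac12+2\omega_0(\F)\le1$ for small $\eps$. If $\diam\Omega<1$, then $\Omega_1=\Omega$, and $(\F)_0=0$ by the boundary condition.

We may assume that $|\F(z_0)|>1$. Then there is a last index $J\ge0$ with $|(\F)_J|\le1$. For $i>J$ we take $\B=(\F)_i$ in (a) and get $\omega_i(\G)\le24\eps\,\omega_i(\F)$. For $i\le J$ we use $\omega_i(\G)\le8\eps$. By \eqref{osc2} and (b),
\[
\sum_{j=J}^n\omega_j(\F)\le C\eps+C\eps\sum_{j=J+1}^n\omega_j(\F)\qquad\text{for all }n\ge J.
\]
For small $\eps$ the last sum is absorbed, so $\sum_{j\ge J}\omega_j(\F)\le C\eps$. By \eqref{means}, $|\F(z_0)|\le1+C\eps\le\frac32$.
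\end{proof}

By Lebesgue's differentiation theorem, the averages converge as required at almost every $z_0$.

\subsection{Existence of solutions with bounded strain rate}

\begin{lemma}\label{exist}
There is $\delta_0>0$, depending only on the shape of $\Omega$, with the following property. Let $\bv_0\in V_2$ satisfy $|\D\bv_0|\le\eps$ and $\|\bv_0\|_2\le\kappa$, where $\Rey\,\kappa^{3/4}\le\delta_0$. Assume that every solution of \eqref{scaled} with bounded strain rate and initial value $\bv_0$, on any interval $(0,T')\subset(0,T)$, satisfies
\begin{equation}\label{apr}
\bigl|\{|\D\bv|>\tfrac12\}\bigr|\le\delta_0.
\end{equation}
Then there is a solution on $(0,T)$ with $|\D\bv|\le2$.
\end{lemma}

\begin{proof}
Suppose that $\bv$ has been constructed on $[0,t_1]$, where $0\le t_1<T$, with $|\D\bv|\le2$. The energy equality gives $\|\bv(t)\|_2\le\kappa$. It suffices to extend $\bv$ to $I=(t_1,t_1+h)$ with the fixed step $h=\min\{1/4,1/(8\Rey)\}$. Consider the closed convex subset
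\[
\mathcal C=\{\bu\in L^2(I;V_2):\ |\D\bu|\le2,\ \|\bu(t)\|_2\le2\kappa\text{ a.e.}\}
\]
of $L^2(I;H)$. For $\bu\in\mathcal C$, let $\bw$ solve \eqref{trunc} on $I$ with $\Hb=-\Rey\,\bu\otimes\bu$ and $\bw(t_1)=\bv(t_1)$. We show that $\bw\in\mathcal C$.

Since $\cP\di(\bu\otimes\bu)=2\cP([\D\bu]\bu)$, the energy estimate gives $\|\bw(t)\|_2\le\kappa+8\kappa h\,\Rey\le2\kappa$.

To bound $\D\bw$, we extend the functions to the past. On $(0,t_1)$ set $\bu=\bw=\bv$. For $t<0$ set $\bu=0$ and $\bw=\bv_0$. Let $\G=\Gamma(\D\bw)$ for $t>0$ and $\G=-2\D\bv_0$ for $t<0$. As $A\bv_0=-\cP\di(2\D\bv_0)$, uniqueness for the Stokes system gives
\[
\D\bw=\cT\G-\Rey\,\cT(\bu\otimes\bu)\qquad\text{in }(-\infty,t_1+h)\times\Omega.
\]
We check the assumptions of Lemma~\ref{point} for $t_0\in I$. For $t>0$, (a) is \eqref{Gam}. For $t<0$ and $|\B|\ge1$, we have $|\G|\le2\eps$ and $|\G-\Gamma(\B)|\le6\eps\le12\eps|\D\bv_0-\B|$. Condition (b) follows from Lemma~\ref{conv} if $\delta_0$ is small. Finally, by \eqref{apr}, the subset of $Q_0$ where $|\D\bw|>\frac12$ has measure at most $\delta_0+h|Q_0|$. This gives (c) for small $\delta_0$. Hence $|\D\bw|\le\frac32$ a.e.\ in $I\times\Omega$, and $\bw\in\mathcal C$.

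The map $\bu\mapsto\bw$ has a relatively compact range by the Aubin--Lions lemma. It is continuous, because monotonicity and $|\D\bw_i|\le2$ imply
\[
\|\bw_1(t)-\bw_2(t)\|_2^2\le8\,\Rey\int_I\|\bu_1\otimes\bu_1-\bu_2\otimes\bu_2\|_1.
\]
Schauder's theorem provides a fixed point. It solves \eqref{scaled}, since $\tilde\Sb=\Sb$ for $|\D|\le2$.
\end{proof}

\subsection{Descent below a window}\label{5.4}
We now let the solution start above the window. There the response is not a small perturbation of a linear one, so Lemma~\ref{point} does not apply to $\bv$ itself. We apply it to a sequence of truncated problems instead. Monotonicity and a hole-filling argument, in the spirit of \cite{Wi}, then show that the set $\{|\D\bv|>2\}$ disappears in finite time.

\begin{lemma}\label{descent}
For each $\Lambda\ge2$ there is $\delta>0$, depending only on $\Lambda$ and the shape of $\Omega$, with the following property. Let $\Rey\le1\le\diam\Omega$, and let $\bv$ be a global weak solution of \eqref{scaled} with
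\[
\|\bv(0)\|_2\le\delta,\qquad|\D\bv|\le\Lambda,\qquad|\Sb(\D\bv)|\le\Lambda.
\]
Then $|\D\bv|\le2$ a.e.\ in $(3,\infty)\times\Omega$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\Lambda$. Set
\[
E=\{|\D\bv|>2\},\qquad e(\sigma)=|E\cap\{t>\sigma\}|,\qquad\X=\Sb(\D\bv)-\tilde\Sb(\D\bv).
\]
Then $|\X|\le4\Lambda\chi_E$, and $e\le8\delta^2$ by \eqref{meas}. Define $\theta\in(0,1)$ by $\theta^3=16\Lambda^2/(16\Lambda^2+1)$, and let $\sigma_n=3-\theta^n$. We claim that
\begin{equation}\label{ind}
e(\sigma_n)\le8\delta^2\theta^{3n}\qquad\text{for all }n\ge0.
\end{equation}
This implies $e(3)=0$, which is the assertion. The claim holds for $n=0$. Assume that it holds up to some $n$, so that
\begin{equation}\label{cubic}
e(\sigma)\le C\delta^2\min\{1,(3-\sigma)^3\}\qquad\text{for }\sigma\le\sigma_n,
\end{equation}
with $C$ independent of $n$.

\emph{Step 1: comparison with a truncated problem.} Let $\Hb=-\Rey\,\bv\otimes\bv$. Let $\bw=\bv$ for $t\le\sigma_n$, and let $\bw$ solve \eqref{trunc} for $t>\sigma_n$. The two equations have the same convective term. Hence, for all $T>\sigma_n$,
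\begin{equation}\label{cmp}
\int_{\sigma_n}^T\!\int_\Omega\Phi=-\frac12\|\bv(T)-\bw(T)\|_2^2\le0,\qquad\Phi:=(\Sb(\D\bv)-\tilde\Sb(\D\bw))\cdot(\D\bv-\D\bw).
\end{equation}
Outside $E$ we have $\Phi\ge0$. In $E$, \eqref{strong} gives
\[
\Phi\ge|\D\bv-\D\bw|^2-|\X||\D\bv-\D\bw|\ge-4\Lambda^2.
\]
Thus the positive part of $\Phi$ has integral at most $C\delta^2$. At points where $|\D\bv|\le\frac14$ and $|\D\bw|>\frac12$, \eqref{strong} gives $\Phi\ge\frac1{16}$. Together with \eqref{meas}, this shows that
\begin{equation}\label{wmeas}
\bigl|\{|\D\bw|>\tfrac12\}\bigr|\le C\delta^2.
\end{equation}

\emph{Step 2: $|\D\bw|\le\frac32$ for $t>\sigma_{n+1}$.} Extend $\G=\Gamma(\D\bw)$ and $\Hb$ by zero to $t<0$, and let $\X_n=\X\chi_{\{0<t<\sigma_n\}}$. For $t>0$,
\[
\D\bw=\cT\G+\Y,\qquad\Y=\D e^{-tA}\bv(0)+\cT\Hb+\cT\X_n.
\]
Let $t_0>\sigma_{n+1}$, so that $Q_0\subset\{t>1\}$. Condition (a) of Lemma~\ref{point} is \eqref{Gam}, and (c) follows from \eqref{wmeas} for small $\delta$. We verify (b).

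By \eqref{km}, $\|\bv(0)\|_\infty\le C\delta^{2/5}$, and hence $\|\bv(0)\|_q\le C\delta^{1/2}$. By \eqref{diag} and Lemma~\ref{conv}, the first two terms of $\Y$ contribute at most $C(\delta^{1/2}+\delta^{3/4})$ to the sum in (b).

For the third term, let $R=2^{-j}$ and suppose that $Q_j$ meets $\{t<\sigma_n\}$. Then $R^2>\sigma_{n+1}-\sigma_n=(1-\theta)\theta^n$, and therefore $3-(t_0-R^2)\le\theta^n+R^2\le CR^2$. By \eqref{cubic}, $|E\cap Q_j|\le C\delta^2\min\{1,R^6\}$. Since $|Q_j|\ge c\min\{1,R^5\}$, we obtain
\[
\omega_j(\X_n)\le C\delta^{2/q}\min\{1,2^{-j/q}\}.
\]
This is trivially true for the remaining $j\in\mathbb Z$. By \eqref{osc2}, $\sum_{j\ge0}\omega_j(\cT\X_n)\le C\delta^{2/q}$. Thus (b) holds for a small $\delta$ that is independent of $n$, and Lemma~\ref{point} applies at almost every such $z_0$.

\emph{Step 3: hole filling.} Consider a point of $E$ with $t>\sigma_{n+1}$ and $|\D\bw|\le\frac32$. Let $\B$ be the point of the segment from $\D\bw$ to $\D\bv$ with $|\B|=2$. We have $\tilde\Sb=\Sb$ at $\D\bw$ and at $\B$. By the monotonicity of $\Sb$ along the segment and by \eqref{strong},
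\[
\Phi\ge(\Sb(\B)-\Sb(\D\bw))\cdot(\B-\D\bw)\ge|\B-\D\bw|^2\ge\tfrac14.
\]
Letting $T\to\infty$ in \eqref{cmp}, we get $\frac14e(\sigma_{n+1})\le4\Lambda^2(e(\sigma_n)-e(\sigma_{n+1}))$. This means that $e(\sigma_{n+1})\le\theta^3e(\sigma_n)$, and \eqref{ind} follows.
\end{proof}

\subsection{Proof of Theorem \ref{barrier}}
We return to the original units. We are free to choose $\Rey$, which determines $\ell^2=\Rey\,\mu/g$. The rescaled norm $\kappa$ of $\bv_0$ then satisfies
\begin{equation}\label{kap}
\kappa=\kappa_1\Rey^{-\frac54},\qquad\Rey\,\kappa^{\frac34}=\kappa_1^{\frac34}\Rey^{\frac1{16}},\qquad\text{where }\kappa_1:=g^{\frac14}\mu^{-\frac54}\|\bv_0\|_2.
\end{equation}
For small $\Rey$ we have $\Rey\,\kappa^{3/4}\le\delta_0$, and \eqref{apr} is trivial on a short time interval. So Lemma~\ref{exist} gives a local solution with $|\D\bv|\le2g$.

If \eqref{large} holds, we take $\Rey=1$. Then $\kappa\le C_*^{-1/4}$. For large $C_*$ we have $\kappa^{3/4}\le\delta_0$, and \eqref{meas} gives \eqref{apr} for every $T$. In both cases uniqueness follows from \eqref{stab}. \qed

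\subsection{Proof of Theorem \ref{main}(ii)}
Taking $\D=0$ and $|\B|=g$ in \eqref{win} gives $|\Sb(\B)|\le3\mu g$. By \eqref{growth}, every window with large $g$ therefore satisfies
\begin{equation}\label{mu}
\mu\ge c\,g^{r-2}.
\end{equation}
As $r\ge11/5$, the number $\kappa_1$ in \eqref{kap} stays bounded as $g\to\infty$. We can thus fix $\Rey$, independently of $g$, such that $\Rey\,\kappa^{3/4}\le\delta_0$.

Let $\bu$ be a weak solution on $(0,T)$ with initial value $\bv_0$. By \eqref{stab}, every solution with bounded strain rate and this initial value is a restriction of $\bu$. Moreover $\mu\ell^{-5}=\Rey^{-5/2}g^{5/2}\mu^{-3/2}\le Cg^{11/5}$. Hence the rescaled measure in \eqref{apr} is at most
\[
Cg^{\frac{11}5}\bigl|\{|\D\bu|>g/2\}\bigr|\le C\int_{\{|\D\bu|>g/2\}}|\D\bu|^{\frac{11}5},
\]
which tends to zero as $g\to\infty$. For a sufficiently high window we also have $\|\D\bv_0\|_\infty\le\eps g$. Lemma~\ref{exist} then gives a solution on $(0,T)$ with $|\D\bv|\le2g$, and it is unique by \eqref{stab}. \qed

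\subsection{Proof of Theorem \ref{main}(i)}
First let $\bv_0$ be smooth and compactly supported, with $\|\bv_0\|_2\le K$. By \eqref{mu}, $\mu_k^5/g_k\to\infty$. Theorem~\ref{barrier} thus gives a global solution with $|\D\bv|\le2g_{k_1}$, for some $k_1$ that depends on $\bv_0$. We derive a bound that depends only on $K$.

By \eqref{growth}, \eqref{mu} and $g_{k+1}\le bg_k$, there is $\Lambda\ge2b$ such that, for all large $k$,
\[
|\Sb(\D)|\le\Lambda\mu_kg_k\qquad\text{whenever }|\D|\le2g_{k+1}.
\]
Let $\delta$ be given by Lemma~\ref{descent}. For the $k$-th window we choose $\ell_k=(K/(\delta g_k))^{2/5}$, so that the rescaled norm of $\bv(t)$ is at most $\delta$ for all $t$. By \eqref{mu}, the corresponding Reynolds number and time unit satisfy
\[
\Rey_k\le CK^{\frac45}g_k^{\frac{11}5-r},\qquad\ell_k^2/\mu_k\le CK^{\frac45}g_k^{-\frac{5r-6}5}.
\]
Since $r>11/5$, there is $k_0=k_0(K,\Omega,\Sb)$ such that these estimates hold, $\Rey_k\le1$ and $\ell_k\le\diam\Omega$ for all $k\ge k_0$.

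For such $k$, Lemma~\ref{descent} says the following. If $|\D\bv|\le2g_{k+1}$ from some time on, then $|\D\bv|\le2g_k$ after a further time $3\ell_k^2/\mu_k$. Downward induction from $k_1$ gives, for all $k\ge k_0$,
\[
\|\D\bv(t)\|_\infty\le2g_k\qquad\text{for }t\ge T_k:=\sum_{i\ge k}\frac{3\ell_i^2}{\mu_i},\qquad\text{and}\qquad T_k\le CK^{\frac45}g_k^{-\frac{5r-6}5}.
\]
The bound holds for every such $t$, because $\bv$ is continuous in $H$. If $T_{k+1}\le t<T_k$, then $\|\D\bv(t)\|_\infty\le2bg_k\le Ct^{-5/(5r-6)}$. If $t\ge T_{k_0}$, then $\|\D\bv(t)\|_\infty\le2g_{k_0}$. This proves the first estimate in \eqref{smooth}. Since $5/(5r-6)<1$, the second one follows from \eqref{stab}.

Now let $\bv_0\in H$ with $\|\bv_0\|_2\le K$. We approximate it in $H$ by smooth, compactly supported data of norm at most $K$, and denote their solutions by $\bv^n$. A weak solution $\bv$ with initial value $\bv_0$ exists. By the second estimate in \eqref{smooth} for $\bv^n$, every such solution is the limit of $\bv^n$ in $C([0,T];H)$. Hence it is unique, and both estimates in \eqref{smooth} pass to the limit.

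The proof of Theorem~\ref{main} is complete. \qed

\section{Concluding remarks}\label{sec:6}

An Euler fluid can be made globally well-posed in the energy space, in the presence of no-slip walls, by a dissipation of polynomial growth that acts only above an arbitrary threshold. The infimum of the indices for which the solution map can be Lipschitz continuous on bounded subsets of $H$ is $11/5$. Theorem~\ref{main}(i) does not require the response to vanish near the origin. It therefore also gives activated Navier--Stokes fluids that are well-posed for all data in $H$ when $11/5<r<5/2$.

Several questions are not settled here. A pure power branch $(|\D|-m)_+^{r-1}$ with $r\ge11/5$ has no Newtonian window, so our theorems do not cover it. For $r=11/5$ we do not treat general data in $H$. The admissible ratio $b$ in \eqref{poly} depends on the shape of the container, and the global result for \eqref{newt} requires a large $\nu$. Finally, we prove that $\D\bv$ is bounded, but not that it is continuous.

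\section{Appendix}\label{app}

We verify the properties of \eqref{newt} and \eqref{poly} used in Corollary~\ref{cor}. Note that $(|\D|-\rho)_+\D/|\D|=\D-\Pi_\rho\D$. This map is monotone, because $\Pi_\rho$ is $1$-Lipschitz.

\begin{lemma}\label{proj}
For $\rho>0$, $\B\ne0$ and all $\D$, one has $|\Pi_\rho\D-\Pi_\rho\B|\le4\rho\,|\D-\B|/|\B|$.
\end{lemma}

\begin{proof}
If $|\D-\B|\ge|\B|/2$, it suffices to note that the left-hand side is at most $2\rho$. Otherwise, the segment from $\B$ to $\D$ lies outside the ball of radius $|\B|/2$. There the local Lipschitz constant of $\Pi_\rho$ is at most $2\rho/|\B|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Set $g_k=b^{k+1}m/2$ and $\mu_k=\nu\sum_{i=0}^kb^{i(r-2)}$. For $|\D|\le2g_k$, the response \eqref{poly} equals
\[
2\mu_k\D-2\nu\sum_{i=0}^kb^{i(r-2)}\,\Pi_{b^im}\D.
\]
By Lemma~\ref{proj}, the left-hand side of \eqref{win} is at most $8\mu_kb^kmg_k^{-1}|\D-\B|=16b^{-1}\mu_k|\D-\B|$. So $(g_k,\mu_k)$ is a Newtonian window if $b\ge16/\eps$.

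For $b^km\le|\D|\le b^{k+1}m$ we have $|\Sb(\D)|\le2\mu_k|\D|\le C|\D|^{r-1}$, since $r>2$. For $2b^km\le|\D|\le2b^{k+1}m$, the $k$-th summand alone gives $\Sb(\D)\cdot\D\ge\nu b^{k(r-2)}|\D|^2\ge c|\D|^r$. Hence \eqref{growth} holds.

(b) The response \eqref{newt} equals $2\nu(\D-\Pi_m\D)$ and has index $2$. By Lemma~\ref{proj}, $(g,\nu)$ is a Newtonian window for every $g\ge8m/\eps$. We apply Theorem~\ref{barrier} with $g=8M/\eps$. The last statement follows from the inequality $\|\bv_0\|_2\le C(\diam\Omega)^{5/2}\|\D\bv_0\|_\infty$, which is a consequence of Poincar\'e's and Korn's inequalities.
\end{proof}

\end{document}
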